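\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\s}[1]{\slashed{#1}}
\newcommand{\GeV}{\,\mathrm{GeV}}

\begin{document}

\begin{center}
{\Large\bf Dimension-eight operators in $B_K$ beyond the chiral limit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the $1/N_c$ expansion, $\hat B_K$ is determined by an integral over the
momentum $Q$ exchanged between two left-handed currents. The dimension-eight
term in the tail of this integral has so far been evaluated only in the chiral
limit. We compute it for arbitrary quark masses, at leading order in $\alpha_s$
and $1/N_c$. In the chiral limit we find a relative correction
$\frac{14}{9}\delta_K^2/Q^2$, in place of the published
$\frac{10}{9}\delta_K^2/Q^2$. For the physical kaon, mass terms fixed by the
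equations of motion cancel most of it. We also extend the dimension-six term to
order $\alpha_s^3$. With these constraints the Hadronic Approximation can be
taken away from the chiral limit. The resulting estimate of $\hat B_K$ rises
from $0.32\pm0.18$ to $0.78\pm0.15$ for a kaon of physical mass made of
degenerate quarks.
\end{abstract}

\section{Introduction}

Below the charm threshold, short-distance $K^0$--$\bar K^0$ mixing is mediated
by the operator $\mathcal Q=L_\mu L^\mu$, where $L_\mu=\bar s\gamma_\mu P_Ld$
and $P_{L,R}=(1\mp\gamma_5)/2$. For three colors and three flavors its
invariant bag factor is defined by \cite{BBL}
\begin{equation}
\lim_{\mu\to\infty}\alpha_s(\mu)^{-2/9}\vev{\bar K^0|\mathcal Q(\mu)|K^0}
=\tfrac43F_K^2M^2\hat B_K ,
\end{equation}
with $M$ the kaon mass. Factorization into two currents gives the matrix
element $F_K^2M^2$. The remainder is described by
\begin{equation}\label{W}
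W(Q^2)=-\frac{2iQ^2}{M^2}\int d\Omega_q\int d^4x\,e^{iqx}
\vev{\bar K^0(p)|T\{L_\mu(x)L^\mu(0)\}|K^0(p)}_{\rm unfact}.
\end{equation}
Here the metric is $(+,-,-,-)$, $Q^2=-q^2$, and $\int d\Omega_q$ averages over
Euclidean directions.\footnote{Intermediate states lighter than the kaon are
treated by continuation in $p^2$. This plays no role at large $Q^2$.} Cutting
off the exchanged momentum at $\Lambda$ gives the matrix element
$F_K^2M^2g(\Lambda)$, where
\begin{equation}\label{g}
g(\Lambda)=1-\frac1{32\pi^2F_K^2}\int_0^{\Lambda^2}dQ^2\,W(Q^2).
\end{equation}

Chiral perturbation theory gives $W$ at small $Q^2$, and the operator product
expansion (OPE) gives it at large $Q^2$. Peris and de Rafael \cite{PdeR} joined
the two regions with a finite number of resonance poles, a procedure known as
the Hadronic Approximation (HA). They worked in the chiral limit, where their
function coincides with (\ref{W}) because there is only one $(27_L,1_R)$ chiral
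operator of order $p^2$. Cirigliano, Donoghue and Golowich \cite{CDG} warned
that dimension-eight operators could matter in weak matrix elements. Cat\`a and
Peris \cite{CP} included them in the HA. Writing
\begin{equation}\label{ope}
W(Q^2)=\frac{24\pi\alpha_sF_K^2}{Q^2}
\left[1+\frac{\Delta}{Q^2}+\mathcal O(Q^{-4})\right],
\end{equation}
they obtained $\Delta=\frac{10}9\delta_K^2$, with $\delta_K^2$ a quark--gluon
matrix element, and $\hat B_K=0.36\pm0.15$ in the chiral limit. Bijnens,
G\'amiz and Prades \cite{BGP} added more resonances and the $\alpha_s^2$ term at
dimension six. They took $\Delta$ from \cite{CP} and found $0.38\pm0.15$.

The physical value is twice as large: the lattice average is $0.7627(60)$
\cite{GJK}. Large mass corrections appear in meson-loop \cite{BBG} and
Nambu--Jona-Lasinio \cite{BP} calculations, which do not impose the
dimension-eight constraint. Their calculation in the OPE-matched approach was
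left open in \cite{CP,BGP}, and to our knowledge the mass dependence of $\Delta$
has not been computed.

Our main result, valid at leading order in $\alpha_s$ and $1/N_c$, is
\begin{equation}\label{main}
\boxed{\;\Delta=\frac{14}{9}\,\delta_K^2
-\left(\frac{10}{9}-\frac{r^2}{8}+\frac{11\,\xi^2}{24}\right)M^2
-\frac29\,m_+^2-\frac13\,m_-^2\;}
\end{equation}
Here $m_\pm=m_s\pm m_d$, $r=m_-/m_+$, and $\xi=\vev{x_s-x_d}$ is the first
moment of the leading-twist kaon distribution amplitude. No chiral expansion is
made. The first term corrects the result of \cite{CP}, where two operators that
survive in the chiral limit were discarded.

Sections 2 and 3 derive (\ref{main}). Section 4 carries the dimension-six term
one order beyond \cite{BGP}. None of this relies on a hadronic model. Section 5
uses these results in the HA at nonzero kaon mass.

\section{Dimension-eight operators with massive quarks}

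Flavor conservation puts the two currents in (\ref{W}) on different quark lines,
$d_1\to s_1$ and $d_2\to s_2$. At leading order one hard gluon carries $q$
between them. We evaluate the four resulting diagrams in a soft gluon
background, using the operator method \cite{NSVZ}.

At large $N_c$ the hard gluon is a double color line. Color line $A$ joins
$\bar s_2$ to $d_1$, and color line $B$ joins $\bar s_1$ to $d_2$. The matrix
element factorizes into these two singlets. Let $A$ annihilate the $K^0$ and $B$
create the $\bar K^0$; the other assignment gives the same angular average. The
covariant momenta of the four fields are then
\begin{equation}
d_1:\ a+\tfrac p2,\qquad \bar s_2:\ a-\tfrac p2,\qquad
d_2:\ b-\tfrac p2,\qquad \bar s_1:\ b+\tfrac p2 .
\end{equation}
The operator $a=iD-p/2$ acts along $A$, and $b=iD+p/2$ acts along $B$. They
commute with each other, while
$F_{\alpha\beta}\equiv[a_\alpha,a_\beta]=ig_sG_{\alpha\beta}$. We put $w=a-b$.

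With $S_f(k)=(\s k-m_f)^{-1}$, the sum of the diagrams is
$-4\pi i\alpha_s(T^c\otimes T^c)\,\mathcal A$, where
\begin{align}
\mathcal A&=D_{\sigma\rho}\;V_1^{\rho\mu}\otimes V_2^{\sigma}{}_\mu ,\label{amp}\\
V_1^{\rho\mu}&=\gamma^\rho S_s(q+a+\tfrac p2)\gamma^\mu P_L
+\gamma^\mu P_LS_d(-q+b+\tfrac p2)\gamma^\rho,\nonumber\\
V_2^{\sigma\mu}&=\gamma^\sigma S_s(-q+b-\tfrac p2)\gamma^\mu P_L
+\gamma^\mu P_LS_d(q+a-\tfrac p2)\gamma^\sigma,\nonumber\\
D_{\sigma\rho}&=\frac{g_{\sigma\rho}}{(q+w)^2}
-\frac{2\,([a_\sigma,a_\rho]+[b_\rho,b_\sigma])}{q^4}+\dots\nonumber
\end{align}
The last line is the gluon propagator in background Feynman gauge. Operators are
ordered as they occur along each color line. The amplitude is symmetric under
$1\leftrightarrow2$, meaning exchange of the two factors together with
$(q,p,a,b)\to(-q,-p,b,a)$.

In a tensor product, an odd string of Dirac matrices will be understood to end
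in $P_L$. Writing $\gamma\otimes\gamma=\gamma^\mu\otimes\gamma_\mu$, one has
\begin{equation}\label{id}
\gamma^\rho\gamma^\alpha\gamma^\mu\otimes\gamma_\rho\gamma^\beta\gamma_\mu
=4g^{\alpha\beta}\gamma\otimes\gamma,\qquad
\gamma^\rho\gamma^\alpha\gamma^\mu\otimes\gamma_\mu\gamma^\beta\gamma_\rho
=4\gamma^\beta\otimes\gamma^\alpha .
\end{equation}
Four-dimensional algebra suffices, since the dimension-eight term in (\ref{g})
is ultraviolet convergent.

Now expand in $a$, $b$, $p$ and the quark masses. The zeroth order is
$8(\s q\otimes\s q-q^2\gamma\otimes\gamma)/q^6$, and the first order is odd in
$q$. Hence
\begin{equation}\label{E}
\int d\Omega_q\,\mathcal A=-\frac{6\,\gamma\otimes\gamma}{q^4}
+\frac{E_0+E_1+E_2+E_G}{q^6}+\dots
\end{equation}
The term $E_G$ collects the commutators. The term $E_n$ has $n$ quark masses
taken from propagator numerators and is symmetrically ordered, so it can be
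computed with commuting momenta.

\paragraph{Terms without chirality flip.}
Let $e=u+v+w$ and
$\tau_{\alpha\beta}=u_\alpha u_\beta+v_\alpha v_\beta+w_\alpha w_\beta$. The
second-order part of
\begin{equation}
\int d\Omega_q\,
\frac{(q+u)_\alpha(q+v)_\beta}{[(q+u)^2-m^2][(q+v)^2-m'^2](q+w)^2}
\end{equation}
is $H_{\alpha\beta}/q^6$, with
\begin{align}
H_{\alpha\beta}&=u_\alpha v_\beta-\frac{u_\alpha e_\beta+e_\alpha v_\beta}2
+\frac{e_\alpha e_\beta+\tau_{\alpha\beta}}6
+g_{\alpha\beta}\Big[\frac{e^2-2\tau^\mu_\mu}{12}+\frac{m^2+m'^2}4\Big],
\nonumber\\
H^\mu_\mu&=-\tfrac12(u-v)^2+\tfrac12w\cdot(u+v)+m^2+m'^2 .
\end{align}
The diagrams with two $S_s$ or two $S_d$ have $(u,v)=(a\pm\frac p2,-b\pm\frac p2)$.
By (\ref{id}) each gives $-4H^\mu_\mu\,\gamma\otimes\gamma$, and their sum is
$[16\,a\cdot b-8(m_s^2+m_d^2)]\,\gamma\otimes\gamma$. The mixed diagram with
$(u,v)=(a+\frac p2,a-\frac p2)$ gives
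$4H_{\alpha\beta}\gamma^\beta\otimes\gamma^\alpha$, where
\begin{align}
H_{\alpha\beta}={}&\frac{2b_\alpha b_\beta-a_\alpha b_\beta-b_\alpha a_\beta
-p_\alpha p_\beta}{6}+\frac{w_\alpha p_\beta-p_\alpha w_\beta}4\nonumber\\
&+g_{\alpha\beta}\Big[\frac{3a^2-2a\cdot b-b^2-M^2}{12}+\frac{m_s^2+m_d^2}4\Big].
\end{align}
Adding its image under $1\leftrightarrow2$ cancels the antisymmetric part. Thus
\begin{equation}\label{E0}
E_0=\tfrac43(\s w\otimes\s w-\s p\otimes\s p)
+\left[\tfrac23(w^2-M^2)+16\,a\cdot b-6(m_s^2+m_d^2)\right]\gamma\otimes\gamma .
\end{equation}

\paragraph{Terms with chirality flip.}
With one mass in a numerator we need the first-order average
$(q+v)_\beta/[(q+u)^2(q+v)^2(q+w)^2]\to(v-u-w)_\beta/2q^6$. With two, no
expansion is needed. This gives
\begin{align}
E_1={}&m_s\gamma^\rho\gamma^\mu P_L\otimes
\left[\gamma_\rho\s a\gamma_\mu-\tfrac12\gamma_\mu(\s p+\s w)\gamma_\rho\right]
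\nonumber\\
&+m_d\gamma^\mu\gamma^\rho P_R\otimes
\left[\gamma_\mu\s b\gamma_\rho-\tfrac12\gamma_\rho(\s p-\s w)\gamma_\mu\right]
+(1\leftrightarrow2),\label{E1}\\
E_2={}&(m_s\gamma^\rho\gamma^\mu P_L+m_d\gamma^\mu\gamma^\rho P_R)\otimes
(m_s\gamma_\rho\gamma_\mu P_L+m_d\gamma_\mu\gamma_\rho P_R).\label{E2}
\end{align}

\paragraph{Commutator terms.}
A commutator is already of second order. To find those on line $A$ we may
therefore drop $b$, $p$ and the masses from the propagators. Line $B$ reduces to
a constant matrix $\s n$, and between $\bar s_2$ and $P_Ld_1$ there stands
\begin{equation}\label{chain}
\left[\gamma^\mu S(q+a)\gamma^\sigma-\gamma^\sigma S(q)\gamma^\mu\right]
\s n\,D_{\sigma\rho}
\left[\gamma^\rho S(q+a)\gamma_\mu-\gamma_\mu S(q)\gamma^\rho\right].
\end{equation}
In this notation $\gamma\otimes\gamma$ is $-2\s n$. Define
$\Sigma=\frac12\gamma^\alpha\gamma^\beta F_{\alpha\beta}$ and
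$Y=\gamma^\alpha\s n\gamma^\beta F_{\alpha\beta}=-\{\Sigma,\s n\}$. Commutators
arise in three ways, which we list after averaging and in units of $q^{-6}$.

First, $D_{\sigma\rho}$ contains $-2F_{\sigma\rho}/q^4$. In the four products in
(\ref{chain}) it gives $-2Y$, $-8\s n\Sigma$, $-8\Sigma\s n$ and $-2Y$, whose
sum is $4Y$.

Second, $S(q+a)$ differs from its symmetrically ordered form by
$-\{\s q,\Sigma\}/2q^4$. In the product containing $S(q+a)$ twice, the two
insertions give $\pm[\Sigma,\s n]$ and cancel. In the cross products the
insertion vanishes, because $\gamma^\rho\{\s q,\Sigma\}\s q\gamma_\rho=0$.

Third, symmetrically ordered functions of $q+a$ multiply according to
$f_1f_2=(f_1f_2)_{\rm sym}+\frac12F^{\alpha\beta}\partial_\alpha f_1\partial_\beta f_2$.
In the cross products the extra term is proportional to
$F^{\alpha\beta}q_\alpha q_\beta=0$. The product containing $S(q+a)$ twice is
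$4\gamma_\nu\s n\gamma_\lambda\,(k^\lambda/k^2)(1/k^2)(k^\nu/k^2)$, with $k=q+a$.
Each of the two adjacent pairs of factors gives $-\frac14F^{\lambda\nu}$, and the
outer pair averages to zero. This contributes $2Y$.

Altogether,
\begin{equation}\label{EG}
E_G=-6\{\Sigma,\s n\}+(1\leftrightarrow2).
\end{equation}

\section{Determination of $\Delta$}

Let $\vev X$ denote $\vev{0|\bar sXd|K^0(p)}$, rescaled so that
$\vev{\gamma_\rho P_L}=p_\rho$. The equations of motion are
\begin{equation}\label{eom}
(\s a+\tfrac12\s p)\,d=m_d\,d,\qquad \bar s\,(\s a-\tfrac12\s p)=m_s\,\bar s .
\end{equation}
Two hadronic parameters enter. They are defined by
\begin{equation}
\tfrac12\vev{\{\Sigma,\gamma_\rho\}P_L}=\delta_K^2\,p_\rho,\qquad
\vev{(y\cdot a)\,\s yP_L}=-\tfrac12\xi\,(y\cdot p)^2\quad(y^2=0).
\end{equation}
The first is the usual matrix element of
$g_s\bar s\tilde G_{\rho\sigma}\gamma^\sigma d$ \cite{NSVVZ,BaBrLe}, written
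without reference to a convention for the $\epsilon$ tensor.

All the moments we need follow from parity and (\ref{eom}), by manipulations
familiar from the theory of distribution amplitudes \cite{BaBrLe}:
\begin{align}
\vev{P_R}=-\vev{P_L}&=\mu_K\equiv M^2/m_+,\label{m1}\\
\vev{a_\alpha P_L}=-\vev{a_\alpha P_R}&=\tfrac12m_-p_\alpha,\label{m2}\\
\vev{a_\alpha\gamma_\rho P_L}&=-\tfrac12\xi\,p_\alpha p_\rho
-\tfrac18(r-\xi)M^2g_{\alpha\rho},\label{m3}\\
\tfrac12\vev{\{a_\rho,\s a\}P_L}&=\tfrac14m_-^2\,p_\rho,\label{m4}\\
\vev{a^2\gamma_\rho P_L}&=\lambda p_\rho,\qquad
\lambda=\tfrac14(m_+^2+m_-^2-M^2)-\delta_K^2 .\label{m5}
\end{align}
Equation (\ref{m1}) is the divergence of the current. For (\ref{m2}), write
$2a_\alpha=\s a\gamma_\alpha+\gamma_\alpha\s a$ and use
$\vev{[\gamma_\alpha,\gamma_\beta]P_L}=0$. The trace of (\ref{m3}) is fixed by
$\vev{\s aP_L}=\frac12M^2-m_s\mu_K=-\frac12rM^2$. The left side of (\ref{m4})
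equals $\frac12(m_s\vev{a_\rho P_L}+m_d\vev{a_\rho P_R})$. Finally, (\ref{m5}) is
the average of the two squared equations of motion, since
$(\s a\pm\frac12\s p)^2=(a\pm\frac p2)^2+\Sigma$. The moments on line $B$ follow
by $p\to-p$.

Write $\vev{Xf(a)}={\rm Tr}(X\rho_A[f])$, so that
$\rho_A[1]=\frac12(\s p+\mu_K)\gamma_5$, and similarly for $B$. The factorized
matrix elements are
\begin{equation}
\br{X_1\otimes X_2\,f_1(a)f_2(b)}
=M^{-2}\,{\rm Tr}\left(X_1\rho_A[f_1]X_2\rho_B[f_2]\right),
\end{equation}
normalized so that $\br{\gamma\otimes\gamma}=1$. Including the color factor
$\frac12$, we have $W=-4\pi\alpha_sF_K^2Q^2\int d\Omega_q\br{\mathcal A}$. This
reproduces the leading term of (\ref{ope}) and shows that
\begin{equation}\label{six}
6\Delta=\br{E_0+E_1+E_2+E_G}.
\end{equation}

Let $U_\rho$ and $U'_\rho$ be the vector moments $\vev{\gamma_\rho P_Lf}$ on the
two lines. The symmetric part of $M^2\br{\gamma_\alpha\otimes\gamma_\beta f_1f_2}$
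is $\frac12(U_\alpha U'_\beta+U_\beta U'_\alpha-g_{\alpha\beta}U\cdot U')$.
Therefore
\begin{align}
\br{a^2\,\gamma\otimes\gamma}=\br{b^2\,\gamma\otimes\gamma}&=\lambda,&
\br{a\cdot b\;\gamma\otimes\gamma}&=-\tfrac1{16}(r^2+3\xi^2)M^2,\nonumber\\
\br{\s p\otimes\s p}&=-\tfrac12M^2,&
\br{\s w\otimes\s w}&=\lambda-\tfrac12m_-^2-\tfrac14r^2M^2 .
\end{align}
For $E_1$ we use
$\gamma^\rho\gamma^\alpha\gamma^\beta\gamma_\rho=4g^{\alpha\beta}$ and the symmetry
of (\ref{m3}), after which only scalar and vector moments remain. The four terms
displayed in (\ref{E1}) give, in order,
\[
m_sr\mu_K,\quad m_s[(r-2)\mu_K+m_-],\quad
-m_dr\mu_K,\quad -m_d[(r+2)\mu_K+m_-].
\]
The trace for $E_2$ is $-4(m_s^2+m_d^2)\mu_K^2/M^2+4m_sm_d$. In $E_G$,
$\{\Sigma,\s n\}$ is replaced by $2\delta_K^2\s n$, so each line gives
$6\delta_K^2$. Collecting terms,
\begin{align}
\br{E_0}&=-\tfrac83\delta_K^2
-\left(\tfrac23+\tfrac54r^2+\tfrac{11}4\xi^2\right)M^2-\tfrac73m_+^2-3m_-^2,
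\nonumber\\
\br{E_1}&=-4(1-r^2)M^2+2m_-^2,\nonumber\\
\br{E_2}&=-2(1+r^2)M^2+m_+^2-m_-^2,\nonumber\\
\br{E_G}&=12\,\delta_K^2 .
\end{align}
Inserting these in (\ref{six}) gives Eq.~(\ref{main}).

\paragraph{Two checks without expansion.}
For two free quarks at relative rest, $M=m_+$, $\xi=r$, $\delta_K^2=0$ and
$a=-b=-rp/2$. Equation (\ref{main}) then predicts
$\Delta=-\frac23(2+r^2)M^2$, while (\ref{amp}) can be evaluated in closed form.
For $r=0$, with $\nu=p\cdot q$, one finds
\begin{equation}
-q^2\br{\mathcal A}=\sum_\pm\frac{4q^2\pm2\nu+M^2}{(q^2\pm\nu)^2}
+\frac{8\nu^2/M^2-4q^2+2M^2}{q^4-\nu^2}.
\end{equation}
Its average is $6/q^2+8M^2/q^4+\dots$, so $\Delta=-\frac43M^2$. For $r=1$, with
$k=q-p$ and $\omega=q^2-M^2$,
\begin{equation}
-\br{\mathcal A}=\frac{4M^2}{\omega^2k^2}+\frac2{\omega^2}+\frac2{k^4}
+\frac{2(\omega-k^2)^2}{M^2\omega\,k^4}.
\end{equation}
The averages of $1/k^2$ and $1/k^4$ are $1/q^2$ and $1/(q^2\omega)$. The right
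side therefore averages to exactly $6/(Q^2+M^2)^2$, so $\Delta=-2M^2$. Both
values agree with (\ref{main}).

\paragraph{Comparison in the chiral limit.}
Reference \cite{CP} lists six operators $\mathcal O_i$ with coefficients
$\eta_i$, and keeps only $\mathcal O_1$, in which $D^2$ acts on a single quark.
However, $\mathcal O_3$ and $\mathcal O_5$ have one derivative on $\bar s_1$ and
one on $d_2$, or one on $\bar s_2$ and one on $d_1$. Both derivatives then lie in
the \emph{same} color singlet, so these operators are not chirally suppressed.
Using (\ref{eom}) and (\ref{m5}) one finds $\br{\mathcal O_1}=4\delta_K^2$ and
$\br{\mathcal O_3}=\br{\mathcal O_5}=-2\delta_K^2$. With the values
$\eta_{1,3,5}=\frac53,\frac83,\frac{16}3$ of \cite{CP},
\begin{equation}
\tfrac16\sum_i\eta_i\br{\mathcal O_i}
=\left(\tfrac{10}9-\tfrac89-\tfrac{16}9\right)\delta_K^2=-\tfrac{14}9\delta_K^2 .
\end{equation}
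This confirms the magnitude of our coefficient, including $E_G$. The sign agrees
if the common factor $1/Q^6$ in the Wilson coefficients of \cite{CP} is replaced
by $1/q^6$. Equation (\ref{E}) requires this factor when derivatives are
contracted with the Minkowski metric, and the closed forms above confirm it.

\paragraph{Size of the correction.}
At $1\GeV$, QCD sum rules give $\delta_\pi^2=0.18(6)\GeV^2$,
$\delta_K^2=0.20(6)\GeV^2$ and $\xi\simeq0.04$ \cite{BaBrLe}. We use the pion
value for the chiral limit, and take $m_s=125$ MeV and $m_d=6$ MeV at this scale.
Then
\begin{equation}\label{nums}
\Delta_{\rm chiral}=0.28\pm0.09\GeV^2,\qquad
\Delta_{\rm physical}=0.05\pm0.09\GeV^2 .
\end{equation}
The first number is twice the $0.13\GeV^2$ used in \cite{CP,BGP}. A factor $7/5$
comes from the coefficient and the rest from the input. For the physical kaon the
mass terms contribute $-0.26\GeV^2$, almost independently of $\xi$.

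\section{The dimension-six term to order $\alpha_s^3$}

In this section $N_c=3$ and $h=\alpha_s/4\pi$. The dimension-six part of the
cut-off product of currents is $Z(\Lambda,\mu)\mathcal Q(\mu)$. Call its
contribution to (\ref{g}) $g_6(\Lambda)$. Differentiating,
\begin{equation}\label{W6}
W(Q^2)\big|_{\rm dim\,6}=\frac{32\pi^2F_K^2}{Q^2}\,\Gamma(Q)\,g_6(Q),\qquad
\Gamma=-\frac{\partial\ln Z}{\partial\ln\Lambda^2}.
\end{equation}

The function $Z$ can be recovered from the electroweak Wilson coefficient $C_+$.
The related device of a fictitious heavy boson was used at lower order in
\cite{BP,BGP}. The product $L_\mu L^\mu$ lies in the same flavor multiplet as the
symmetric product of two charged currents. Also, the factor
$M_W^2/(M_W^2+Q^2)$ from $W$ exchange is a superposition of sharp cutoffs, with
weight $M_W^2\,d\Lambda^2/(M_W^2+\Lambda^2)^2$. Hence, order by order,
\begin{equation}\label{conv}
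C_+(\mu=M_W)=\int_{-\infty}^{\infty}\frac{d\ell}{4\cosh^2(\ell/2)}\,
Z(M_We^{\ell/2},M_W).
\end{equation}
The kernel has unit norm, zero mean and second moment $\pi^2/3$.

We use the known results \cite{NNLO,BGHN} in the scheme of \cite{BGHN}. For
$n_f=5$, with the top quark decoupled,
\begin{equation}
C_+(M_W)=1+\tfrac{11}3h+\left(\tfrac{29}9\pi^2-\tfrac{5791}{1800}\right)h^2 .
\end{equation}
For any $n_f$, $d\ln C_+/d\ln\mu=4h+\gamma_1h^2+\gamma_2h^3$, where
$\gamma_1=-7+\frac49n_f$ and
\begin{equation}
\gamma_2=\tfrac{275267}{150}-\tfrac{52891}{675}n_f-\tfrac{260}{81}n_f^2
-\left(672+\tfrac{160}3n_f\right)\zeta_3 .
\end{equation}
Put $Z(\mu,\mu)=1+z_1h+z_2h^2$, $\beta_0=11-\frac23n_f$ and
$\beta_1=102-\frac{38}3n_f$. Since $Z\mathcal Q$ does not depend on $\mu$,
\begin{equation}\label{Gam}
\Gamma=2h+\left(\tfrac12\gamma_1+\beta_0z_1\right)h^2
+\left[\tfrac12\gamma_2+\beta_1z_1+\beta_0(2z_2-z_1^2)\right]h^3 .
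\end{equation}
It follows that the coefficient of $h^2\ell^2$ in $Z$ is $2+\beta_0$. In
(\ref{conv}) this term produces exactly the $\frac{29}9\pi^2$ in $C_+$. Thus
$z_1=\frac{11}3$, and $z_2=-\frac{5791}{1800}$ for $n_f=5$.

It remains to find the dependence of $z_2$ on $n_f$, which is linear. At dimension
six the gluon in (\ref{amp}) carries precisely the momentum $q$. The highest power
of $n_f$ at each order therefore comes from the one-loop vacuum polarization at
that momentum, and is generated by $\Gamma=2h/(1+\frac{10}9n_fh)$. The $n_fh^2$
term of (\ref{Gam}) agrees with this. The $n_f^2h^3$ term requires
$-\frac{130}{81}-\frac43\,dz_2/dn_f=\frac{200}{81}$, so
$dz_2/dn_f=-\frac{55}{18}$. For $n_f=3$ we obtain
\begin{equation}\label{G3}
\Gamma=\frac{\alpha_s}{2\pi}\left[1+\frac{181}{48}\frac{\alpha_s}\pi
+\Big(\frac{1427}{48}-13\zeta_3\Big)\frac{\alpha_s^2}{\pi^2}
+\mathcal O(\alpha_s^3)\right].
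\end{equation}
The last coefficient is new.\footnote{In terms of $\mathcal Q(\mu=Q)$ the first
correction is $\frac{181}{48}+\frac{11}{12}=\frac{75}{16}$, whereas \cite{BGP}
gives $\frac{119}{16}$. The general expression there depends on $n_f$ as
$-\frac49n_f$, while the vacuum polarization requires $-\frac5{18}n_f$.} The recent
results of \cite{N3LO} should allow one further order by the same method.

We integrate $\Gamma$ with the three-loop beta function, for which
$\beta_2=3863/6$, and add the dimension-eight term from (\ref{ope}). With
$\alpha_s=\alpha_s(\Lambda)$, the matching condition is
\begin{equation}\label{match}
\hat B_K=\frac34\,\alpha_s^{-2/9}
\exp\Big[-\frac{287}{648}\frac{\alpha_s}\pi-0.676\,\frac{\alpha_s^2}{\pi^2}\Big]
g_6(\Lambda),\qquad
g_6(\Lambda)=g(\Lambda)-\frac{3\alpha_s}{4\pi}\frac{\Delta}{\Lambda^2}.
\end{equation}
At $\Lambda=1\GeV$ and $\alpha_s=0.48$, the last term is $-0.032(11)$ in the chiral
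limit and $-0.006(11)$ for the physical kaon. These errors reflect $\delta^2$ only.

\section{Numerical evaluation of $\hat B_K$ and conclusions}

To estimate $g_6$ we must interpolate, and from here on the results depend on the
HA. We take $m_s=m_d$. In a lattice study, splitting the masses at fixed $M$
lowered $B_K$ by about $3\%$ \cite{RBC}.

Let $L=2L_1+5L_2+L_3$ and $t=2/(1+\sqrt{1+4M^2/Q^2})$, and let $F_0$ be the decay
constant in the chiral limit. For degenerate quarks, the large-$N_c$ chiral
expansion of \cite{BGP} through order $p^4$ becomes\footnote{These are Eqs.~(28)
and (29) of \cite{BGP}, with $W=2F$. Their $L_5$ terms amount to an overall factor
$1-8L_5M^2/F_0^2$. It is absent in the normalization (\ref{W}), because the
Goldstone-exchange term is multiplied by the squared vector form factor, which
equals one at $Q^2=0$ for any $M$.}
\begin{align}\label{chpt}
W^\chi={}&2t(4-t)\Big(1-\frac{4L_9Q^2}{F_0^2}\Big)-\frac{24LQ^2}{F_0^2}\nonumber\\
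&-\frac{2M^2Q^2}{(Q^2+M^2)^2}\Big(1+\frac{4LM^2-16L_8Q^2}{F_0^2}\Big).
\end{align}
We set $L_9=F_0^2/2m_V^2$, its vector-dominance value, and define
\begin{gather}
z=\frac{Q^2}{m_V^2},\qquad \epsilon=\frac{M^2}{m_V^2},\qquad
\sigma=\frac{m_S^2}{m_V^2},\qquad \kappa=\frac{24(L+L_9)m_V^2}{F_0^2},\nonumber\\
c_1=1+\frac{(\kappa-12)\epsilon}6,\qquad c_2=2-\frac{16L_8m_V^2}{F_0^2}.
\end{gather}
Our interpolating function is
\begin{align}
W_{HA}&=R(z)-\frac{2}{(1+z)^2}\left[(1-t)(3-t)
+\frac{\epsilon z(c_1+c_2z)}{(z+\epsilon)^2}\right],\label{HA}\\
R(z)&=\frac{A_V}{1+z}+\frac{B_V}{(1+z)^2}+\frac{C_V}{(1+z)^3}
+\frac{A_S}{\sigma+z}.\nonumber
\end{align}
At $M=0$ this is the vector-plus-scalar ansatz of \cite{CP}. The added term carries
the Goldstone singularities of (\ref{chpt}), damped by the vector form factor.

Matching to (\ref{chpt}) requires $R(0)=6$ and $R'(0)=-\kappa$. Matching to the OPE
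requires $R\to D_1/z+D_2/z^2$, where
\begin{equation}
D_1=\frac{\Gamma g_6}{N},\qquad
D_2=\frac{3\alpha_s\Delta}{4\pi Nm_V^2}+2\epsilon c_2,\qquad
N=\frac{m_V^2}{32\pi^2F_K^2}.
\end{equation}
The logarithms are frozen at the scale $\Lambda$. As in \cite{BGP}, $D_1$ contains
the matrix element being determined, which retains some higher orders in $1/N_c$.
The four conditions give
\begin{gather}
A_S=\frac{\sigma^2(18-\kappa-3D_1-D_2)}{(\sigma-1)^3},\qquad A_V=D_1-A_S,\\
B_V=D_1+D_2+(\sigma-1)A_S,\qquad
C_V=6-2D_1-D_2-\frac{(\sigma-1)^2}\sigma A_S .\nonumber
\end{gather}
Up to terms that vanish at large $X$, and so do not belong to $g_6$,
\begin{gather}
\int_0^XR\,dz=D_1\ln X+3+\tfrac12D_2+\phi\,(18-\kappa-3D_1-D_2),\\
\phi=\frac{\sigma^2}{(\sigma-1)^3}\Big(\frac{\sigma^2-1}{2\sigma}-\ln\sigma\Big).
\nonumber
\end{gather}
The second term of (\ref{HA}) integrates to $-2\epsilon(K_0+c_1K_1+c_2K_2)$, with
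\begin{gather}
K_0=\int_0^1\frac{(4-2t)\,t^2\,dt}{1-t+\epsilon t^2},\qquad
K_1=\frac{-(1+\epsilon)\ln\epsilon-2(1-\epsilon)}{(1-\epsilon)^3},\nonumber\\
K_2=\frac{1-\epsilon^2+2\epsilon\ln\epsilon}{(1-\epsilon)^3}.
\end{gather}
For $K_0$ we integrated by parts and used $z=\epsilon t^2/(1-t)$. Solving
(\ref{g}) for $g_6$, we arrive at
\begin{gather}
g_6(\Lambda)=\frac{1-NJ-(\frac12-\phi)\,3\alpha_s\Delta/(4\pi m_V^2)}
{1+\Gamma\,[\ln(\Lambda^2/m_V^2)-3\phi]},\label{g6}\\
J=3+\phi(18-\kappa)+(1-2\phi)\epsilon c_2-2\epsilon(K_0+c_1K_1+c_2K_2).\nonumber
\end{gather}

We take the hadronic inputs of \cite{CP}: $F_0=0.087\GeV$, $m_V=0.77\GeV$,
$m_S=0.9\GeV$ and $L+L_9=11.2\times10^{-3}$, that is $\kappa=21$. We also use
$L_8=0.9\times10^{-3}$ \cite{Pich}, and $F_K=0.110\GeV$ at $M=0.4976\GeV$. Then
$\phi=0.193$ and $c_2=0.872$, and at the kaon mass $\epsilon=0.418$ and
$K_{0,1,2}=1.669,\ 0.370,\ 0.487$. The parameter $\delta^2$ runs as
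$\alpha_s^{32/81}$ \cite{BaBrLe}. Equations (\ref{main}), (\ref{match}) and
(\ref{g6}) give
\begin{center}
\begin{tabular}{ccccccc}
\hline
$M$ & $N$ & $J$ & $\Lambda$ (GeV) & $\alpha_s$ & $\Delta$ (GeV$^2$) & $\hat B_K$\\
\hline
$0$   & 0.248 & 2.42 & 1 & 0.48 & $0.28$  & 0.31\\
      &       &      & 2 & 0.30 & $0.23$  & 0.33\\
$M_K$ & 0.155 & 0.39 & 1 & 0.48 & $0.03$  & 0.77\\
      &       &      & 2 & 0.30 & $-0.02$ & 0.80\\
\hline
\end{tabular}
\end{center}

We vary $\kappa$ by $\pm4$ to represent the errors of the $L_i$ and their scale
dependence, which is of higher order in $1/N_c$. This moves $\hat B_K$ by
$\pm0.16$ at $M=0$ and by $\pm0.11$ at $M=M_K$. Varying $m_S$ by $\pm0.4\GeV$ moves
it by up to about $0.07$. We assign $30\%$ to the mass-dependent part of $J$, which
gives $\pm0.08$. Adding these and the dependence on $\Lambda$ in quadrature,
\begin{equation}\label{final}
\hat B_K(M=0)=0.32\pm0.18,\qquad \hat B_K(M=M_K)=0.78\pm0.15 .
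\end{equation}
As in earlier uses of the HA, these errors are estimates and not bounds.

The first value is compatible with \cite{CP,BGP}. It is no more precise, because its
error comes from the slope at low energy, which a better OPE cannot improve. The
second agrees with the much more precise lattice average, to which nothing was
fitted, and with the model results of \cite{BBG,BP}. A single interpolating function
thus accounts for the doubling of $\hat B_K$ between the two limits. Most of the rise
comes from the Goldstone terms in (\ref{HA}) and from the growth of $F_K$.

Independently of the interpolation, Eq.~(\ref{main}) answers the concern of
\cite{CDG} for the physical kaon at leading order. The quark--gluon and mass terms
have opposite signs, and their net effect on $B_K$ is at the percent level even for
a cutoff of $1\GeV$.

\end{document}
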